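\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc Resolvent estimates, limit spectrum and band gaps for Maxwell equations in high-contrast periodic dielectrics}
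\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Maxwell operator of a non-magnetic medium of period $\eta$ whose permittivity is of order $\eta^{-2}$ in isolated inclusions, both on a torus and in the whole space. We obtain a norm-resolvent approximation with an error of the sharp order $\eta$, and we determine the limit of the spectrum, with rates of convergence. The limit consists of the spectrum of the two-scale homogenised system and of further bands, produced by the mutual inductance of the inclusions. The homogenised description is not spectrally complete: for a cubic array of balls of any radius, these bands cover its first gap entirely. We also construct an array of rings for which a complete band gap does open.
\end{abstract}

\section{Introduction}

When the contrast of a periodic composite grows as the inverse square of its period $\eta$, individual cells resonate at frequencies of order one. For scalar equations with isolated inclusions the consequences are well understood. The spectrum converges to that of a two-scale homogenised operator \cite{HL,Zh}, so that the gaps of the latter indicate gaps of the composite. Norm-resolvent approximations were found in \cite{CC16,CEK}. Rates of spectral convergence were derived in \cite{CKS} from an abstract scheme, whose examples do not include electromagnetism.

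For the three-dimensional Maxwell system the two-scale limit was identified in \cite{CC15,BBF}. Cherednichenko and Cooper \cite[Theorem 2.1]{CC} showed that, on a torus, each homogenised eigenfrequency lies within $O(\eta)$ of an eigenfrequency of the composite, and gave a corresponding estimate for eigenfunctions. They left open the question of spectral completeness, that is, whether the spectrum in the whole space can accumulate outside the homogenised spectrum. The closest later work is that of Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA}, who expanded the Bloch eigenvalues in powers of the inverse contrast at each fixed quasimomentum $\theta$. The leading terms of their series are the numbers $\mu_j(\theta)$ below. Their radius of convergence depends on $\theta$, and the series do not describe the range $|\theta|\sim\eta$, in which the homogenised system appears.

Here we give an approximation that is uniform in $\theta$. It shows that the inverse of the Maxwell operator is close to the sum of the inverse of a constant-coefficient operator and an operator defined cell by cell. From this we obtain a two-sided version of the theorem of \cite{CC}, which counts multiplicities and is uniform in the number of the eigenvalue. We then find the whole limit spectrum, prove that the edges of its gaps are approached at the rate $\eta$, and answer the completeness question in the negative. The coefficients may be measurable and anisotropic, and the inclusions may be Lipschitz sets of any topology.

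Additional limit spectrum of Bloch type is known for scalar media whose stiff phase is disconnected \cite{CCG,Co}. In our case it occurs with a connected matrix, because the inclusions interact through the magnetic field. Such ``magneto-inductive'' waves are familiar in physics \cite{SKRS}. Computations for point dipoles \cite{AC} predict no gap for cubic Bravais lattices, and this agrees with our result for balls.

Since homogenised gaps may disappear, it is natural to ask whether any gap survives. We show that one does for a suitable array of rings, which imitates the cubic scaffold studied numerically in \cite{SH}. Gaps were established for two-dimensional dielectrics in \cite{FK}, and in three dimensions in \cite{Fi}, where the permeability also varies. A three-dimensional example with unit permeability has been announced in \cite[Section 1.3]{AGQ}, with the proof deferred to a later paper. We know of no published analytic proof for that case.

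\section{Problem formulation and main results}

Let $Q=[0,1)^3$. Let $Q_0$ be a finite union of Lipschitz domains with disjoint closures contained in $(0,1)^3$, and put $Q_1=Q\setminus\overline{Q_0}$. The permittivity is $\ep_\eta(x/\eta)$, where $\ep_\eta$ is $Q$-periodic and
\[
\ep_\eta=\eta^{-2}\ep_0\ \text{ in }Q_0,\qquad \ep_\eta=\ep_1\ \text{ in }Q_1,\qquad 0<\eta\le1.
\]
Here $\ep_0,\ep_1$ are measurable real symmetric matrix functions, bounded and uniformly positive definite. The domain $\cO$ is either $\RR^3$ or the torus $\TT=\RR^3/\ZZ^3$, and in the second case $\eta^{-1}\in\mathbb N$. We denote by
\[
\cA_\eta=\curl\ep_\eta^{-1}(x/\eta)\curl
\]
the operator in the space of solenoidal fields in $[L^2(\cO)]^3$ defined by its quadratic form on $H^1$. On $\TT$ we consider only fields of zero mean, which removes the kernel. For a matrix or operator $X$ we write $X[v]=\langle Xv,v\rangle$. Unless stated otherwise, constants $C$ depend only on $Q_0,\ep_0,\ep_1$.

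Put $\Theta=[-\pi,\pi]^3$. After the change of variable $y=x/\eta$, the Floquet transform decomposes $\cA_\eta$ into the operators
\begin{equation}\label{fibre}
\cA_\eta(\theta)=\curl\varepsilon^{-1}\curl,\qquad \varepsilon=\ep_0\text{ in }Q_0,\quad \varepsilon=\eta^2\ep_1\text{ in }Q_1,\qquad\theta\in\Theta.
\end{equation}
They act in the spaces $\cS_\theta$ of $\theta$-quasiperiodic solenoidal fields with the norm of $L^2(Q)$, with zero mean if $\theta=0$. On $\TT$ only the values $\theta\in2\pi\eta\ZZ^3$ occur. The eigenvalues of $\cA_\eta(\theta)$, counted with multiplicity, are $0<\lambda^\eta_1(\theta)\le\lambda_2^\eta(\theta)\le\dots$. The spectrum on $\RR^3$ is the union of the bands $[\sigma_j^-(\eta),\sigma_j^+(\eta)]$, whose endpoints are the infimum and supremum of $\lambda_j^\eta$ over $\Theta\setminus\{0\}$.

The homogenised matrix of \cite[Section 2]{CC} is $A^{\rm hom}=(\ep^{\rm hom})^{-1}$, where
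\begin{equation}\label{cell}
\ep^{\rm hom}[\zeta]=\min\Bigl\{\int_{Q_1}\ep_1[\zeta+\nabla w]:\ w\in H^1_\#(Q),\ \ \zeta+\nabla w=0\text{ in }Q_0\Bigr\},\qquad\zeta\in\CC^3.
\end{equation}
We set $\cA^{\rm hom}=\curl A^{\rm hom}\curl$, acting in the same space as $\cA_\eta$, and $a_\xi(u)=A^{\rm hom}[\xi\times u]$. The inclusions are described by the Hilbert space of currents
\[
\cJ=\bigl\{J\in[L^2(\RR^3)]^3:\ \dv J=0\text{ in }\RR^3,\ J=0\text{ outside }Q_0\bigr\},\qquad \|J\|_{\cJ}^2=b(J):=\int_{Q_0}\ep_0^{-1}[J].
\]
Since the cube is convex, there is a bounded linear map $\cJ\ni J\mapsto\phi_J\in[H^1_0(Q)]^3$ with $\curl\phi_J=J$, see \cite{CM}. We define a bounded operator $\mathcal K_\eta\ge0$ on solenoidal fields by a sum over the cells of $\cO$, and then the approximating operator:
\[
\mathcal K_\eta[H]=\eta^3\sum_{l}\ \sup_{J\in\cJ\setminus\{0\}}\frac1{b(J)}\Bigl|\int_QH\bigl(\eta(y+l)\bigr)\cdot\overline{\phi_J(y)}\,dy\Bigr|^2,\qquad
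\cB_\eta=\bigl((\cA^{\rm hom})^{-1}+\mathcal K_\eta\bigr)^{-1}.
\]

\begin{thm}\label{t:res}
For $\cO=\RR^3$ and for $\cO=\TT$ one has
\[
\bigl\|(\cA_\eta+I)^{-1}-(\cB_\eta+I)^{-1}\bigr\|\le C\eta .
\]
If $\ep_1$ is constant, the left-hand side is at least $c\eta$ for small $\eta$, with $c>0$.
\end{thm}

To describe the spectrum, write $\hat J(k)=\int J(y)e^{-\ii k\cdot y}dy$ and introduce the inductance and the magnetic moment of a current:
\[
L_\theta(J)=\sum_{k\in\theta+2\pi\ZZ^3,\ k\ne0}\frac{|\hat J(k)|^2}{|k|^2},\qquad m(J)=\frac12\int y\times J=\int\phi_J .
\]
For $\xi\in\RR^3\setminus\{0\}$ let $P_\xi$ be the orthogonal projection of $\CC^3$ onto $\xi^\perp$, and put $P_0=0$. Denote by $\mu_j(\theta)$ and $\Lambda_j(\xi)$, $j\ge1$, the increasing sequences of min--max values of the quotients
\begin{equation}\label{quot}
\frac{b(J)}{L_\theta(J)}\qquad\text{and}\qquad\frac{a_\xi(u)+b(J)}{|u+P_\xi m(J)|^2+L_0(J)},\qquad J\in\cJ,\ \ u\in\Ran P_\xi,
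\end{equation}
respectively. We set $\mu_{-1}(0)=\mu_0(0)=0$. In Section \ref{s:equiv} we check that $\Lambda_j(\xi)$ are the positive eigenvalues of the homogenised system of \cite{CC} at the wave vector $\xi$.

Let $\Sigma^{\rm hom}(\cO)$ be the closure of the set of all $\Lambda_j(\xi)$, where $\xi\in\RR^3$ if $\cO=\RR^3$ and $\xi\in2\pi\ZZ^3$ if $\cO=\TT$. Let $\Sigma^{\rm B}$ be the closure of the set of all $\mu_j(\theta)$ with $\theta\in\Theta\setminus\{0\}$. Put
\[
\Sigma(\cO)=\Sigma^{\rm hom}(\cO)\cup\Sigma^{\rm B},\qquad
\sigma_j^-=\min\Bigl\{\mu_{j-2}(0),\ \inf_{\theta\ne0}\mu_j(\theta)\Bigr\},\qquad\sigma_j^+=\sup_{\theta\ne0}\mu_j(\theta).
\]
Estimates that are uniform in $j$ are stated in the metric $\delta(\lambda,\lambda')=|(1+\lambda)^{-1}-(1+\lambda')^{-1}|$. It is bounded above by $|\lambda^{-1}-\lambda'^{-1}|$ and by $|\lambda^{-1/2}-\lambda'^{-1/2}|$.

\begin{thm}\label{t:spec}
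1) For all $j\ge1$ and $\theta=\eta\xi\in\Theta$,
\begin{equation}\label{twoest}
\delta\bigl(\lambda_j^\eta(\theta),\Lambda_j(\xi)\bigr)\le C(\eta+|\theta|),\qquad
0\le\frac1{\lambda_j^\eta(\theta)}-\frac1{\mu_j(\theta)}\le \frac{C\eta^2}{|\theta|^2}\quad(\theta\ne0).
\end{equation}
Fix $\xi$ and a homogenised eigenvalue $\Lambda$ at this wave vector. Consider the periodic parts $e^{-\ii\theta\cdot y}H$ of the eigenfunctions of $\cA_\eta(\theta)$ whose numbers $j$ satisfy $\Lambda_j(\xi)=\Lambda$. The orthogonal projection in $[L^2(Q)]^3$ onto their span differs in norm by at most $C(\xi,\Lambda)\eta$ from the projection onto the homogenised eigenspace.

2) For $\cO=\TT$, the Hausdorff distance in the metric $\delta$ between $\Sp\cA_\eta$ and $\Sigma(\TT)$ is at most $C\eta^{1/2}$.

3) For $\cO=\RR^3$ one has $\Sigma(\RR^3)=\bigcup_j[\sigma_j^-,\sigma_j^+]$ and $\delta(\sigma_j^\pm(\eta),\sigma_j^\pm)\le C\eta^{2/3}$ for all $j$. If $\sigma_j^+<\sigma_{j+1}^-$, then
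\begin{equation}\label{edges}
|\sigma_j^+(\eta)-\sigma_j^+|+|\sigma_{j+1}^-(\eta)-\sigma_{j+1}^-|\le C_j\eta .
\end{equation}
Moreover, for each $E>0$, every point of $\Sp\cA_\eta\cap[0,E]$ lies within $C_E\eta$ of $\Sigma(\RR^3)$.
\end{thm}

For fixed $\xi\in2\pi\ZZ^3$, part 1) gives both assertions of \cite[Theorem 2.1]{CC} for the modes $e^{\ii\xi\cdot x}H^0(y)$, together with their converses in the fibre $\theta=\eta\xi$. We do not claim that the exponents $1/2$ and $2/3$ are optimal.

\begin{thm}\label{t:ex}
Let $\ep_0$ be a scalar constant, and let $\ep_1$ be arbitrary.

1) Let $Q_0$ be a ball of any radius less than $1/2$. Then $\Sigma^{\rm hom}(\RR^3)$ has a gap $(\alpha_-,\alpha_+)$ between its second and third bands, and $[\alpha_-,\alpha_+]\subset\Sigma^{\rm B}$. Hence every point of this gap is a limit of points of $\Sp\cA_\eta$, both on $\RR^3$ and on $\TT$.

2) There is a set $Q_0$, consisting of three polyhedral rings, for which $\sigma_2^+<\sigma_3^-$. Hence, for all small $\eta$, the operator $\cA_\eta$ on $\RR^3$ has a complete gap between its second and third bands.
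\end{thm}

\section{The spectrum of the limit problem}

\subsection{A formulation in terms of currents}\label{s:equiv}

For $\theta\in\Theta$ and $\xi\in\RR^3$, let $\PP_{\theta,\xi}$ be the orthogonal projection in $[L^2(Q)]^3$ that multiplies the zeroth Fourier coefficient by $P_\xi$ and the coefficient of $e^{\ii n\cdot y}$, $n\in2\pi\ZZ^3\setminus\{0\}$, by $P_{\theta+n}$. Equip $\Ran P_\xi\oplus\cJ$ with the norm $(a_\xi(u)+b(J))^{1/2}$, and define compact operators with values in $[L^2(Q)]^3$ by
\[
S_{\theta,\xi}J=\PP_{\theta,\xi}\bigl(e^{-\ii\theta\cdot y}\phi_J\bigr),\qquad T_{\theta,\xi}(u,J)=u+S_{\theta,\xi}J .
\]
The operator $S_{\theta,\xi}$ depends on $\xi\neq0$ only through the unit vector $e=\xi/|\xi|$. As $|\theta+n|\ge\pi$ for $n\ne0$, the map $(\theta,e)\mapsto S_{\theta,e}$ is smooth in the operator norm, and
\begin{equation}\label{Tlip}
\|T_{\theta,\xi}-T_{0,\xi}\|\le C|\theta|\qquad\text{for all }\xi\in\RR^3.
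\end{equation}
Since $|P_k\hat\phi_J(k)|=|\hat J(k)|/|k|$, we have
\[
\|T_{0,\xi}(u,J)\|^2=|u+P_\xi m(J)|^2+L_0(J),\qquad\|S_{te,e}J\|^2=L_{te}(J)\quad(t\ne0).
\]
Thus $\Lambda_j(\xi)^{-1/2}$ and $\mu_j(te)^{-1/2}$ are the singular values of $T_{0,\xi}$ and $S_{te,e}$. We write $(\mu_j^e)^{-1/2}$ for those of $S_{0,e}$, so that $\mu_j^e$ are the min--max values of $b/(L_0+|P_em|^2)$.

The homogenised system of \cite{CC} for $H^0=u(x)+\nabla_yv(x,y)+z(x,y)$, where $v$ is periodic in $y$ and $z(x,\cdot)\in[H_0^1(Q_0)]^3$, reads
\[
\curl_xA^{\rm hom}\curl_xu=\lambda\int_QH^0dy,\qquad\dv_yH^0=0,\qquad\curl_y\ep_0^{-1}\curl_yz=\lambda H^0\ \text{ in }Q_0 .
\]
It is posed there for a simply connected matrix, in which case $\cJ=\curl[H_0^1(Q_0)]^3$ by \cite[Lemma 4.1]{CC} applied to $\phi_J$. Let $\lambda>0$, let the dependence on $x$ be $e^{\ii\xi\cdot x}$, and put $J=\curl_yz$. The first two equations give $H^0=\PP_{0,\xi}H^0=T_{0,\xi}(P_\xi u,J)$. The weak forms of the first and third then say that $(P_\xi u,J)=\lambda T_{0,\xi}^*H^0$. These steps are reversible, the component $(I-P_\xi)u$ being recovered as $-(I-P_\xi)m(J)$. The system is therefore equivalent to $H^0=\lambda T_{0,\xi}T_{0,\xi}^*H^0$, and its positive eigenvalues are $\Lambda_j(\xi)$. For inclusions of general topology we take this equation as the homogenised problem.

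\subsection{The limit bands}

\begin{prop}\label{p:bands}
Let $e,e'$ be unit vectors and $t,t'>0$, with $te,t'e'\in\Theta$, and let $\xi=|\xi|e\ne0$. Then
\begin{gather}
\delta\bigl(\mu_j(te),\mu_j(t'e')\bigr)\le C(|t-t'|+|e-e'|),\qquad\delta\bigl(\mu_j(te),\mu_j^e\bigr)\le Ct,\label{mulip}\\
0\le\Lambda_j(\xi)^{-1}-(\mu_j^e)^{-1}\le C|\xi|^{-2},\label{large}\\
\Lambda_j(\xi)\ge\mu_{j-2}(0),\qquad\lim_{\xi\to0}\Lambda_j(\xi)=\mu_{j-2}(0).\label{small}
\end{gather}
The closure of the set of all values $\Lambda_j(\xi)$ and $\mu_j(\theta)$ with $\xi,\theta\ne0$ is the bounded interval $[\sigma_j^-,\sigma_j^+]$, and $\sigma_j^-\to\infty$ as $j\to\infty$. In particular, $\Sigma(\RR^3)=\bigcup_j[\sigma_j^-,\sigma_j^+]$.
\end{prop}

\begin{proof}
The bounds \eqref{mulip} follow from the smoothness of $S_{\theta,e}$. On $\Ran P_\xi$ we have
\begin{equation}\label{coerc}
C^{-1}|\xi|^2|u|^2\le a_\xi(u)\le C|\xi|^2|u|^2 .
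\end{equation}
Hence $0\le T_{0,\xi}T_{0,\xi}^*-S_{0,e}S_{0,e}^*\le C|\xi|^{-2}$, which gives \eqref{large}.

Put $h=u+P_\xi m(J)$. On the subspace $h=0$, which has codimension two, the second quotient in \eqref{quot} is at least $b/L_0$. This proves the inequality in \eqref{small}. Next let $u$ be arbitrary and let $J$ range over the span of the first $j-2$ eigenvectors of $b/L_0$, with $J=0$ if $j\le2$. Since $a_\xi(u)\le C|\xi|^2(|h|^2+b(J))$, we obtain
\[
\Lambda_j(\xi)\le\max\{C|\xi|^2,(1+C|\xi|^2)\mu_{j-2}(0)\},
\]
and the limit in \eqref{small} follows.

The functions $\Lambda_j$ and $\mu_j$ are continuous on the connected sets $\RR^3\setminus\{0\}$ and $\Theta\setminus\{0\}$. The closures of their ranges are therefore intervals, and both contain $\mu_j^e$. By \eqref{large} and \eqref{small}, their union has endpoints $\sigma_j^\pm$. The operators $S_{te,e}$, $t\ge0$, are injective and form a continuous family over a compact set, so $\sigma_j^+<\infty$. The singular values of $S_{\theta,\xi}$ do not exceed those of the compact map $J\mapsto\phi_J\in[L^2(Q)]^3$, so $\sigma_j^-\to\infty$. For the last assertion, note also that $\Lambda_j(0)=\mu_j(0)$ belongs to the $(j+2)$th interval.
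\end{proof}

\subsection{Two examples}

In this section we prove the statements of Theorem \ref{t:ex} about the limit sets. The statements about $\cA_\eta$ then follow from Theorem \ref{t:spec}. A change in the constant $\ep_0$ multiplies all $\mu_j(\theta)$ and $\mu_j^e$ by the same factor, so we are free to choose its value.

\subsubsection{Balls (a homogenised gap that is filled)}

Let $Q_0=B$ be a ball of radius $\rho$, let $\ep_0=1$, and put $\lambda_*=\pi^2/\rho^2$.

\begin{lem}\label{l:ball}
If $J\in\cJ\setminus\{0\}$ and $m(J)=0$, then $J=\curl\phi$ in $\RR^3$ for a field $\phi$ supported in $\overline B$ such that $\lambda_*\|\phi\|^2<\|J\|^2$.
\end{lem}

\begin{proof}
By scaling, let $B$ be the unit ball centred at the origin. There is a solenoidal $\phi\in[H^1(B)]^3$ with $\curl\phi=J$ and with zero tangential trace, and for such fields
\[
\|\curl\phi\|^2=\|\nabla\phi\|^2+2\int_{\partial B}|\phi|^2,
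\]
see \cite[Sections 2, 3]{ABDG}. We extend $\phi$ by zero. Note that $\int\phi=m(J)=0$.

Consider the form $\|\nabla f\|^2+2\int_{\partial B}|f|^2$ on scalar functions of zero mean, and decompose it into spherical harmonics. Let $j_0,j_1$ be the spherical Bessel functions, and let $x_1>\pi$ be the first positive zero of $j_1$. In degree $0$ the form is at least $x_1^2\|f\|^2$, because $x_1^2$ is the first positive radial Neumann eigenvalue. In degree $1$ the function $j_1(\pi|y|)$ is positive on $0<|y|\le1$, and it satisfies the Robin condition because $xj_1'(x)+2j_1(x)=xj_0(x)$ vanishes at $x=\pi$. The lowest eigenvalue in degree $1$ is therefore $\pi^2$, and in higher degrees it is strictly larger.

It follows that $\|J\|^2\ge\pi^2\|\phi\|^2$, with equality only if $\phi=j_1(\pi|y|)My/|y|$ for a constant matrix $M$. In that case the boundary condition makes $M$ a multiple of the identity, so that $J=0$.
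\end{proof}

Put $\theta_*=(\pi,\pi,\pi)$, and let $\mathcal L$ be either of the forms $L_{\theta_*}$ and $L_0+|m|^2$. By Parseval's identity, $\mathcal L(\curl\phi)\le\|\phi\|^2$ for fields $\phi$ supported in $\overline B$.

Let $g$ be the first Dirichlet eigenfunction of $-\Delta$ in $B$, and put $J_i=\curl(ge_i)$, where $e_1,e_2,e_3$ is the standard basis. Since $\sum_i|P_ke_i|^2=2$ for $k\ne0$,
\[
\sum_i\mathcal L(J_i)\ge2\|g\|^2,\qquad\sum_ib(J_i)=2\|\nabla g\|^2=2\lambda_*\|g\|^2 .
\]
Hence the lowest eigenvalue of $b/\mathcal L$ is at most $\lambda_*$. By Lemma \ref{l:ball}, the map $m$ is injective on its eigenspace.

The rotation group of the cube, acting about the centre of $B$, preserves $b$ and $\mathcal L$, because it preserves the sets $2\pi\ZZ^3$ and $\theta_*+2\pi\ZZ^3$. It commutes with $m$ and acts irreducibly on $\CC^3$. So $m$ maps the lowest eigenspace isomorphically onto $\CC^3$.

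For $\mathcal L=L_{\theta_*}$ this gives
\begin{equation}\label{triple}
\mu_1(\theta_*)=\mu_2(\theta_*)=\mu_3(\theta_*).
\end{equation}
For $\mathcal L=L_0+|m|^2$, denote the lowest eigenvalue by $\alpha_-\le\lambda_*$. Then $\mu_1^e\ge\alpha_-$, and the eigenvectors with $m(J)\perp e$ show that $\mu_1^e=\mu_2^e=\alpha_-$ for every $e$.

Put $\alpha_+=\mu_1(0)$, and let $J$ minimise $b/L_0$. If $m(J)\ne0$, then $\alpha_-\le b(J)/\mathcal L(J)<\alpha_+$. If $m(J)=0$, then $\alpha_+>\lambda_*\ge\alpha_-$ by Lemma \ref{l:ball}. Thus $\alpha_-<\alpha_+$ in both cases. By \eqref{large} and \eqref{small}, $\sup_{\xi\neq0}\Lambda_2=\alpha_-$ and $\inf_{\xi\ne0}\Lambda_3=\alpha_+$. Hence $(\alpha_-,\alpha_+)$ is a gap of $\Sigma^{\rm hom}(\RR^3)$.

The closures of the ranges of $\mu_2$ and $\mu_3$ on $\Theta\setminus\{0\}$ are intervals, and they meet by \eqref{triple}. The first contains $\mu_2^e=\alpha_-$ and the second contains $\mu_3^e\ge\alpha_+$. Their union therefore contains $[\alpha_-,\alpha_+]$. This proves part 1) of Theorem \ref{t:ex}.

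\subsubsection{Rings (a gap that survives)}\label{s:rings}

For $i=1,2,3$ consider the face $\{y\in[0,1]^3:y_i=0\}$. Let $\gamma_i^d$ be the boundary of the concentric square of side $\ell=1-2d$ in this face, oriented anticlockwise about $e_i$. For $0<4r<d<1/10$, let $W_i$ be the set of points at distance less than $r$ from $\gamma_i^d$ in the maximum norm. The sets $\overline{W_i}$ are disjoint and lie in $(-d/2,1-d/2)^3$. We take for $Q_0$ their union, shifted by $(d/2,d/2,d/2)$. The shift does not affect $L_\theta$ and will be ignored. Note that the matrix is not simply connected in this example.

\begin{prop}\label{p:rings}
There is $d$ such that, for all sufficiently small $r$,
\[
\sup_{\theta\ne0}\mu_2(\theta)<\min\Bigl\{\mu_1(0),\ \inf_{\theta\ne0}\mu_3(\theta)\Bigr\}.
\]
\end{prop}

This is the inequality $\sigma_2^+<\sigma_3^-$. The mechanism is that four wires run along each edge of the lattice. For every $\theta\neq0$, one combination of the three ring currents gives zero net current along all edges and so has a lower inductance than the other two. At $\theta=0$ every combination gives zero net current. The proof is in the Appendix.

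\section{Asymptotics of the inverse operator}

Fix $\theta=\eta\xi\in\Theta$, and note that $e^{-\ii\theta\cdot y}\cS_\theta=\Ran\PP_{\theta,\xi}$. In $\cS_\theta$ consider the compact operators
\[
M=\cA_\eta(\theta)^{-1},\qquad N=e^{\ii\theta\cdot y}T_{\theta,\xi}T_{\theta,\xi}^*e^{-\ii\theta\cdot y},\qquad K=e^{\ii\theta\cdot y}S_{\theta,\xi}S_{\theta,\xi}^*e^{-\ii\theta\cdot y}.
\]

\begin{prop}\label{p:main}
For all $H\in\cS_\theta$,
\begin{equation}\label{MN}
\bigl|M[H]-N[H]\bigr|\le C\eta\bigl(\|H\|^2+N[H]\bigr).
\end{equation}
If $\theta\ne0$, then also $0\le M-K\le C\eta^2|\theta|^{-2}$.
\end{prop}

\begin{proof}
We use two standard facts. First, if $\mathcal V$ is a closed subspace of a Hilbert space and $X$ is bounded and positive definite, then
\begin{equation}\label{dual}
\sup_{J\in\mathcal V\setminus\{0\}}\frac{|\langle G,J\rangle|^2}{X^{-1}[J]}=\min_{G'\in G+\mathcal V^\perp}X[G'].
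\end{equation}
Second, for each $q\in H^1(Q_0)$ there is $\tilde q\in H_0^1(Q)$ such that
\begin{equation}\label{ext}
\nabla\tilde q=\nabla q\ \text{ in }Q_0,\qquad\|\tilde q\|_{H^1(Q)}\le C\|\nabla q\|_{L^2(Q_0)} .
\end{equation}
To obtain $\tilde q$, subtract the mean of $q$ on each component and extend. By \eqref{ext} the minimum in \eqref{cell} is finite. It is positive for $\zeta\ne0$ because $\zeta+\nabla w$ has mean $\zeta$.

\medskip
Step 1. \emph{Dual formulae.} Call $G$ a potential of $H$ if $G$ is $\theta$-quasiperiodic, locally square integrable, and $\curl G=H$. The operator $\curl$ maps the form domain of $\cA_\eta(\theta)$ onto $\cS_\theta$, and $\cS_\theta^\perp$ consists of the curl-free quasiperiodic fields. Hence \eqref{dual} gives
\begin{equation}\label{Mdual}
M[H]=\sup_{U}\frac{|\langle H,U\rangle|^2}{\int_Q\varepsilon^{-1}[\curl U]}=\min\Bigl\{\int_Q\varepsilon[G]:\ G\text{ is a potential of }H\Bigr\}.
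\end{equation}
The space $\cJ$ is the orthogonal complement of $\nabla H^1(Q_0)$ in $[L^2(Q_0)]^3$, and $\langle H,\phi_J\rangle=\langle G,J\rangle$. So, for any potential $G$,
\begin{equation}\label{Kdual}
K[H]=\sup_{J}\frac{|\langle H,\phi_J\rangle|^2}{b(J)}=\min_{q\in H^1(Q_0)}\int_{Q_0}\ep_0[G+\nabla q].
\end{equation}
In particular $K\le M$.

Expand $H=\sum_kH_ke^{\ii k\cdot y}$ over $k\in\theta+2\pi\ZZ^3$, $k\neq0$. One potential is
\[
\sum_k\frac{\ii k\times H_k}{|k|^2}e^{\ii k\cdot y}=ce^{\ii\theta\cdot y}+E,\qquad |\theta||c|\le\|H\|,\quad\|E\|\le\|H\|/\pi .
\]
Here $c$ is the coefficient with $k=\theta$, and $c=0$ if $\theta=0$. Choose $s\in\CC$ to minimise $\ep^{\rm hom}[c+s\theta]$, and put $\zeta=c+s\theta$. Since $c\perp\theta$,
\begin{equation}\label{zeta}
|c|\le|\zeta|\le C|c|,\qquad\theta\cdot\ep^{\rm hom}\zeta=0 .
\end{equation}
For $\theta\neq0$ we have $H_\theta\cdot\bar u=c\cdot\overline{\ii\theta\times u}$ and $a_\xi(u)=\eta^{-2}A^{\rm hom}[\ii\theta\times u]$. Applying \eqref{dual} in $\CC^3$ with $\mathcal V=\theta^\perp$, we find
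\begin{equation}\label{Ndual}
N[H]=K[H]+\sup_{u\in\Ran P_\xi\setminus\{0\}}\frac{|H_\theta\cdot\bar u|^2}{a_\xi(u)}=K[H]+\eta^2\ep^{\rm hom}[\zeta].
\end{equation}
For $\theta=0$ we simply have $N=K$.

\medskip
Step 2. \emph{A trial potential.} Let $w$ be the minimiser in \eqref{cell} with zero mean, so that $\|w\|_{H^1}\le C|c|$. Add $\nabla\bigl((w-\ii s)e^{\ii\theta\cdot y}\bigr)$ to the potential above. The result is $g+F_0$, where
\[
g=(\zeta+\nabla w)e^{\ii\theta\cdot y},\qquad F_0=E+\ii\theta we^{\ii\theta\cdot y},\qquad g=0\text{ in }Q_0,\qquad\|F_0\|\le C\|H\| .
\]
Let $q$ minimise $\int_{Q_0}\ep_0[F_0+\nabla q]$, and put $F=F_0+\nabla\tilde q$. Then $G=g+F$ is a potential of $H$, and
\begin{equation}\label{Fprop}
\|F\|\le C\|H\|,\qquad\int_{Q_0}\ep_0F\cdot\overline{\nabla p}=0\quad\text{for all }p\in H^1(Q_0).
\end{equation}
By \eqref{Kdual},
\[
\int_Q\varepsilon[G]=K[H]+\eta^2\int_{Q_1}\ep_1[g+F].
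\]
For $\theta\ne0$ the last term is at most $C\eta^2|\theta|^{-2}\|H\|^2$, which proves the bound for $M-K$. For $\theta=0$ it is at most $C\eta^2\|H\|^2$, which proves \eqref{MN} in that case. From now on $\theta\ne0$. Expanding the last term and using \eqref{Ndual}, we obtain
\begin{equation}\label{upper}
\Bigl|\int_Q\varepsilon[G]-N[H]\Bigr|\le C\eta^2\bigl(|c|\|H\|+\|H\|^2\bigr).
\end{equation}

\medskip
Step 3. \emph{Extension of the flux.} Put $D=\ep_1(\zeta+\nabla w)$ in $Q_1$. By the Euler--Lagrange equation for \eqref{cell}, the functional $p\mapsto\int_{Q_1}D\cdot\overline{\nabla p}$ on $H^1_\#(Q)$ vanishes when $\nabla p=0$ in $Q_0$. By \eqref{ext} it is therefore bounded by $C|c|\|\nabla p\|_{L^2(Q_0)}$. The Riesz theorem now extends $D$ to a periodic solenoidal field on $Q$ with $\|D\|\le C|c|$.

Let $w'$ be the minimiser in \eqref{cell} for a vector $\zeta'$. Then
\[
\Bigl(\int_QD\Bigr)\cdot\overline{\zeta'}=\int_QD\cdot\overline{(\zeta'+\nabla w')}=\int_{Q_1}\ep_1(\zeta+\nabla w)\cdot\overline{(\zeta'+\nabla w')}=\ep^{\rm hom}\zeta\cdot\overline{\zeta'} .
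\]
Thus the Fourier coefficients of $D$ satisfy $n\cdot D_n=0$ and, by \eqref{zeta}, $\theta\cdot D_0=0$. For a quasiperiodic $H^1$ function $p=\sum_np_ne^{\ii(\theta+n)\cdot y}$ it follows that
\begin{equation}\label{flux}
\Bigl|\int_Qe^{\ii\theta\cdot y}D\cdot\overline{\nabla p}\Bigr|=\Bigl|\sum_{n\ne0}(\theta\cdot D_n)\overline{p_n}\Bigr|\le C|\theta||c|\|\nabla p\|\le C\|H\|\|\nabla p\| .
\end{equation}

\medskip
Step 4. \emph{The trial potential is almost optimal.} Every potential of $H$ has the form $G+\nabla p$ with $p$ quasiperiodic. By \eqref{Fprop},
\[
\int_Q\varepsilon G\cdot\overline{\nabla p}=\eta^2\Bigl(\int_{Q_1}\ep_1F\cdot\overline{\nabla p}+\int_Qe^{\ii\theta\cdot y}D\cdot\overline{\nabla p}-\int_{Q_0}e^{\ii\theta\cdot y}D\cdot\overline{\nabla p}\Bigr).
\]
In view of \eqref{flux}, the modulus of this expression is at most
\[
C\eta^2\bigl(\|H\|\|\nabla p\|_{L^2(Q)}+|c|\|\nabla p\|_{L^2(Q_0)}\bigr)\le C\bigl(\eta\|H\|+\eta^2|c|\bigr)\Bigl(\int_Q\varepsilon[\nabla p]\Bigr)^{1/2}.
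\]
Minimising $\int_Q\varepsilon[G+\nabla p]$ over $p$ and using \eqref{Mdual}, we get
\begin{equation}\label{lower}
0\le\int_Q\varepsilon[G]-M[H]\le C\bigl(\eta^2\|H\|^2+\eta^4|c|^2\bigr).
\end{equation}
Together, \eqref{upper} and \eqref{lower} give $|M[H]-N[H]|\le C\eta(\|H\|^2+\eta^2|c|^2)$. Finally, $\eta^2|c|^2\le CN[H]$ by \eqref{zeta} and \eqref{Ndual}.
\end{proof}

\section{Proofs of Theorems \ref{t:res} and \ref{t:spec}}

\subsection{The resolvent estimate}

By \eqref{MN}, $(1-C\eta)(I+N)\le I+M\le(1+C\eta)(I+N)$. Inversion reverses operator inequalities, so for small $\eta$
\begin{equation}\label{resMN}
\|(I+M)^{-1}-(I+N)^{-1}\|\le C\eta .
\end{equation}
For the remaining values of $\eta$ this bound is trivial.

The fibre of $\mathcal K_\eta$ is $K$, by the first equality in \eqref{Kdual}. The fibre of $(\cA^{\rm hom})^{-1}$ is diagonal in the Fourier basis. Its term with $k=\theta$ is the supremum in \eqref{Ndual}, and the rest has norm at most $C\eta^2$. Hence the fibre of $\cB_\eta^{-1}$ differs from $N$ by $O(\eta^2)$, uniformly in $\theta$. Since $(X+I)^{-1}=I-(I+X^{-1})^{-1}$, the upper bound in Theorem \ref{t:res} follows from \eqref{resMN}.

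For the lower bound, let $\ep_1$ be constant. Fix $\xi\ne0$ and a unit vector $h\perp\xi$, and apply the construction of the previous section to $H=he^{\ii\theta\cdot y}$. On $Q_1$ the field $D_*=\eta D$ does not depend on $\eta$, and it is not constant. Indeed, otherwise the curl-free field $\zeta+\nabla w$ would equal a constant vector in $Q_1$ and vanish in $Q_0$. This vector would be normal to $\partial Q_0$ almost everywhere, hence zero, although the mean of the field is $\zeta\ne0$.

We can therefore choose a smooth field $\psi$, compactly supported in the interior of $Q_1$, with $\int\psi=0$ and ${\rm Re}\int D_*\cdot\overline\psi\ne0$. The fields $H_\pm=H\pm\curl(\psi e^{\ii\theta\cdot y})$ have the same coefficient $c$ as $H$. Their potentials $G\pm\psi e^{\ii\theta\cdot y}$ coincide in $Q_0$, so $N[H_+]=N[H_-]$. These potentials satisfy \eqref{Fprop}, and hence \eqref{lower}. Consequently
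\[
M[H_+]-M[H_-]=4\eta\,{\rm Re}\int D_*\cdot\overline\psi+O(\eta^2),
\]
and $\|M-N\|\ge c\eta$ for small $\eta$. For fixed $\xi$ the operators $M$ and $N$ are bounded uniformly in $\eta$, so the left-hand side of \eqref{resMN} has a lower bound of the same order. On $\TT$ we take $\xi\in2\pi\ZZ^3$. On $\RR^3$ we note that the bound is uniform for $\xi$ in a small ball. This proves Theorem \ref{t:res}.

\subsection{Eigenvalues, eigenfunctions and bands}

Let $s_j$ be the singular values of $T_{\theta,\xi}$, so that $s_j^2$ are the eigenvalues of $N$. By \eqref{resMN} and the min--max principle, $\delta(\lambda_j^\eta(\theta),s_j^{-2})\le C\eta$. By \eqref{Tlip}, $|s_j-\Lambda_j(\xi)^{-1/2}|\le C|\theta|$. This gives the first estimate in \eqref{twoest}. The second follows from the bound for $M-K$.

For fixed $\xi$, the operator $e^{-\ii\theta\cdot y}Me^{\ii\theta\cdot y}$, extended by zero to $[L^2(Q)]^3$, is within $C(\xi)\eta$ of $T_{0,\xi}T_{0,\xi}^*$ by \eqref{MN} and \eqref{Tlip}. The Riesz formula on a small circle about $\Lambda^{-1}$ gives the estimate for the projections. Part 1) is proved.

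For all $\theta$ we have
\begin{equation}\label{minbound}
\min\{\eta+|\theta|,\ \eta^2|\theta|^{-2}\}\le2\eta^{2/3}.
\end{equation}
So by \eqref{twoest} every eigenvalue on $\TT$ is within $C\eta^{2/3}$ of $\Sigma(\TT)$ in the metric $\delta$.

For the converse we may assume that $\eta$ is small. Given $\mu_j(te)$, put $t'=\max\{t,\eta^{1/2}\}$ and choose $\theta'\in\Theta\cap2\pi\eta\ZZ^3$ within $C\eta$ of $t'e$. The direction of $\theta'$ differs from $e$ by $O(\eta^{1/2})$. Thus \eqref{mulip} and \eqref{twoest} give $\delta(\mu_j(te),\lambda_j^\eta(\theta'))\le C\eta^{1/2}$. Now let $\xi\in2\pi\ZZ^3$. If $|\xi|\le\eta^{-1/2}$, then $\Lambda_j(\xi)$ is within $C\eta^{1/2}$ of $\lambda_j^\eta(\eta\xi)$. Otherwise it is within $C\eta$ of $\Sigma^{\rm B}$, by \eqref{large}. This proves part 2).

On $\RR^3$, Proposition \ref{p:bands}, \eqref{twoest} and \eqref{minbound} show that every $\lambda_j^\eta(\theta)$, $\theta\ne0$, is within $C\eta^{2/3}$ of $[\sigma_j^-,\sigma_j^+]$. As $\lambda_j^\eta(\theta)\le\mu_j(\theta)$, we have $\sigma_j^+(\eta)\le\sigma_j^+$ and $\sigma_j^-(\eta)\le\inf_{\theta\ne0}\mu_j(\theta)$. Letting $\xi\to0$ in \eqref{twoest} and using \eqref{small}, we conclude that
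\begin{equation}\label{onesided}
\bigl(1+\sigma_j^-(\eta)\bigr)^{-1}\ge(1+\sigma_j^-)^{-1}-C\eta .
\end{equation}
Also, $\mu_j(te)$ is within $C\eta^{2/3}$ of $\lambda_j^\eta(t'e)$ for $t'=\max\{t,\eta^{2/3}\}$. These facts give $\delta(\sigma_j^\pm(\eta),\sigma_j^\pm)\le C\eta^{2/3}$.

\subsection{The edges of a gap}

Suppose that $\sigma_j^+<\sigma_{j+1}^-$, and put $\kappa_-=1/\sigma_{j+1}^-$ and $\kappa_+=1/\sigma_j^+$. Constants may now depend on $j$, and it suffices to consider small $\eta$. For a unit vector $e$ and $|t|\le\pi$, define operators in $\cJ$ by
\[
X(t)=S_{te,e}^*S_{te,e},\qquad Y(t)[J]=|P_e\hat\phi_J(te)|^2 .
\]
The operator $X(t)$ has $j$ eigenvalues in $[\kappa_+,\infty)$, and the rest of its spectrum lies in $[0,\kappa_-]$. Let $\Pi(t)$ be its spectral projection for $[0,\kappa_-]$. By the Riesz formula, $\Pi$ is bounded in $C^2$, uniformly in $e$.

\medskip
\emph{The lower edge.} If $\sigma_j^+=\mu_j(\theta)$ for some $\theta\ne0$, then \eqref{twoest} gives $\sigma_j^+-\sigma_j^+(\eta)\le C\eta^2$. Otherwise $\sigma_j^+=\mu_j^e$ for some $e$. Let $J$ be a unit vector with $X(0)J=\kappa_+J$. The function $t\mapsto(X(t)-\kappa_+)[(I-\Pi(t))J]$ is non-negative and vanishes at $t=0$, so it is $O(t^2)$. Hence $1/\mu_j(te)\le\kappa_++Ct^2$ for small $t$. Taking $t=\eta^{1/2}$ in \eqref{twoest}, we obtain $0\le\sigma_j^+-\sigma_j^+(\eta)\le C\eta$.

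\medskip
\emph{The upper edge.} In view of \eqref{onesided}, we need only show that
\begin{equation}\label{goal}
1/\lambda_{j+1}^\eta(\theta)\le\kappa_-+C\eta\qquad\text{for all }\theta=te\in\Theta,\ t>0 .
\end{equation}
For $t\ge1$, and for $t\le R\eta$ with any fixed $R$, this follows from \eqref{twoest}. We treat the range $R\eta\le t\le1$, with $R$ large, in three steps. Put $Z(t)=(\kappa_--X(t))\Pi(t)\ge0$.

Step 1. We claim that $Y(0)[J]\le CZ(0)[J]$ for $J\in\Ran\Pi(0)$. For $J'\in\cJ$ put $u=\tau P_em(J')$, where $\tau>0$ is fixed and so small that $\kappa_-a_e(u)\le\tau Y(0)[J']$. Then
\[
\|T_{0,e}(u,J')\|^2-\kappa_-\bigl(a_e(u)+b(J')\bigr)\ge\bigl(X(0)-\kappa_-+\tau Y(0)\bigr)[J'] .
\]
Since $\Lambda_{j+1}(e)\ge\sigma_{j+1}^-$, the left-hand side is not positive definite on any subspace of dimension $j+1$. Let $J\neq0$, and apply this to $J'\in\CC J\oplus\Ker\Pi(0)$. The right-hand side is positive definite on $\Ker\Pi(0)$, so it is non-positive at some $J'=J+J_1$ with $J_1\in\Ker\Pi(0)$. This gives
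\[
(\kappa_+-\kappa_-)b(J_1)+\tau Y(0)[J+J_1]\le Z(0)[J].
\]
The claim follows because $Y(0)[J]\le2Y(0)[J+J_1]+Cb(J_1)$.

Step 2. Let $J$ be a unit vector in $\Ran\Pi(t)$. Since $Z$ is non-negative and bounded in $C^2$,
\[
Z(0)[J]\le Z(0)[J]+Z(2t)[J]\le2Z(t)[J]+Ct^2 .
\]
Using Step 1 and the Lipschitz continuity of $\Pi(t)$ and $\hat\phi_J(te)$, we get
\begin{equation}\label{YZ}
Y(t)[J]\le2Y(0)[\Pi(0)J]+Ct^2\le C_1\bigl(Z(t)[J]+t^2\bigr).
\end{equation}

Step 3. Let $\xi=te/\eta$ and $\tau'=C_2|\xi|^{-2}$. By \eqref{coerc} we can choose $C_2$ so that $2|u|^2/\tau'\le\kappa_-a_\xi(u)$ on $\Ran P_\xi$. Then choose $R$ so that $\tau'\le\min\{1,1/C_1\}$ for $|\xi|\ge R$. For $u\in\Ran P_\xi$ and $J\in\Ran\Pi(t)$, the estimate \eqref{YZ} yields
\begin{align*}
\|T_{te,\xi}(u,J)\|^2&\le X(t)[J]+\tau'Y(t)[J]+(1+1/\tau')|u|^2\\
&\le\kappa_-b(J)-Z(t)[J]+C_1\tau'\bigl(Z(t)[J]+t^2b(J)\bigr)+\kappa_-a_\xi(u)\\
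&\le(\kappa_-+C_1C_2\eta^2)\bigl(a_\xi(u)+b(J)\bigr).
\end{align*}
These pairs $(u,J)$ form a subspace of codimension $j$. Hence the $(j+1)$th eigenvalue of $N$ is at most $\kappa_-+C\eta^2$, and \eqref{MN} gives \eqref{goal}. This proves \eqref{edges}.

\medskip
Finally, a point of $\Sp\cA_\eta\cap[0,E]$ outside $\Sigma(\RR^3)$ lies in one of finitely many gaps $(\sigma_j^+,\sigma_{j+1}^-)$. Since $\sigma_j^+(\eta)\le\sigma_j^+$, this point is at least $\sigma_{j+1}^-(\eta)\ge\sigma_{j+1}^--C_j\eta$. The proof of Theorem \ref{t:spec} is complete.

\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lem}{0}
\section*{Appendix: Inductance of an array of thin rings}

We prove Proposition \ref{p:rings}. The notation is that of Section \ref{s:rings}.

The series $\sum_{n\in2\pi\ZZ^3\setminus\{0\}}|\theta+n|^{-2}e^{\ii(\theta+n)\cdot y}$ is bounded in $L^2(Q)$ uniformly in $\theta\in\Theta$. Applying $-\Delta$ to it gives point masses $e^{\ii\theta\cdot l}$ at the points $l\in\ZZ^3$, minus the function $e^{\ii\theta\cdot y}$. If $\int J=0$, the remaining term of $L_\theta(J)$, with $k=\theta\ne0$, has the kernel $|\theta|^{-2}(e^{\ii\theta\cdot y}-1)(e^{-\ii\theta\cdot y'}-1)$. By interior elliptic regularity, for square integrable $J$ with zero mean and support in $[-1/4,5/4]^3$,
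\begin{equation}\label{kernel}
L_\theta(J)=\iint\mathcal G_\theta(y,y')J(y')\cdot\overline{J(y)}\,dy\,dy',\qquad\mathcal G_\theta(y,y')=\sum_{|l|_\infty\le2}\frac{e^{\ii\theta\cdot l}}{4\pi|y-y'-l|}+h_\theta(y,y').
\end{equation}
Here $h_\theta$ is smooth, and its derivatives are bounded uniformly in $\theta\in\Theta$. The mutual inductances of the curves $\gamma_i^d$ form the Hermitian $3\times3$ matrix
\[
(R_\theta)_{ii'}=\oint_{\gamma_i^d}\oint_{\gamma_{i'}^d}\Bigl(\mathcal G_\theta(y,y')-\frac{\delta_{ii'}}{4\pi|y-y'|}\Bigr)\,dy'\cdot dy .
\]

\begin{lem}\label{l:fil}
There are $d\in(0,1/10)$ and $\beta\in\RR$ such that the eigenvalues $\rho_1(\theta)\ge\rho_2(\theta)\ge\rho_3(\theta)$ of $R_\theta+\beta I$ satisfy
\[
\rho_1(0)\le\tfrac14,\qquad\rho_3(\theta)\le\tfrac14,\qquad\rho_2(\theta)\ge\tfrac12\qquad\text{for all }\theta\in\Theta\setminus\{0\}.
\]
\end{lem}

\begin{proof}
Let $\varrho$ be a smooth radial probability density supported in the unit ball, and put $\varrho_t=t^{-3}\varrho(\cdot/t)$. Regard the boundaries $\gamma_i^0$ of the full faces as unit line currents, and define a matrix $N_\theta$ by
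\[
N_\theta[\Phi]=L_\theta\Bigl(\varrho_t*\sum_i\Phi_i\gamma_i^0\Bigr),\qquad\Phi\in\CC^3 .
\]
Put $v_i=1-e^{-\ii\theta_i}$ and $f(x)=\int_0^1e^{-\ii xs}ds$. For $k\in\theta+2\pi\ZZ^3$, integration along the sides shows that the $i$th component of the Fourier transform of $\sum_{i'}\Phi_{i'}\gamma_{i'}^0$ is $f(k_i)(v\times\Phi)_i$. Therefore
\[
N_\theta[\Phi]=\sum_i|(v\times\Phi)_i|^2\,n_i(\theta),\qquad n_i(\theta)=\sum_{k\in\theta+2\pi\ZZ^3,\ k\ne0}\frac{|\hat\varrho(tk)|^2|f(k_i)|^2}{|k|^2}.
\]
In particular $N_0=0$ and $N_\theta v=0$. For $\Phi\perp v$ we have $|v\times\Phi|=|v||\Phi|$.

We claim that $|v|^2n_i(\theta)\ge3/4$ for all $\theta\ne0$, provided $t$ is small. The term with $k=\theta$ alone gives this for $0<|\theta|\le\theta_0$ and $t\le1$, where $\theta_0$ is a small constant. For $|\theta|\ge\theta_0$, the number $|v|$ is bounded away from zero and $|f(\theta_i)|\ge2/\pi$. The terms with $k_i=\theta_i$ then form a two-dimensional lattice sum that is at least $c\log(1/t)$ for small $t$. This proves the claim. So for $\theta\ne0$ the matrix $N_\theta$ has one zero eigenvalue and two eigenvalues not less than $3/4$.

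We now compare $N_\theta$ with $R_\theta$ by means of \eqref{kernel}, as $d\to0$ with $t$ proportional to $d$. In $N_\theta$ the function $(4\pi|y|)^{-1}$ is replaced by $g_t=\varrho_t*\varrho_t*(4\pi|\cdot|)^{-1}$. By Newton's theorem, $0\le g_t(y)\le(4\pi|y|)^{-1}$, with equality on the right for $|y|\ge2t$. Also $g_t(y)=t^{-1}g_1(y/t)$.

The contributions of $h_\theta$ to the two matrices differ by $o(1)$, uniformly in $\theta$. The terms with $i=i'$ and $l=0$ are absent from $R_\theta$. In $N_\theta$ they form a matrix $\beta I$ with $\beta$ independent of $\theta$. The other terms are finitely many double integrals over pairs of sides of two distinct faces of the lattice, and perpendicular sides contribute zero. For parallel sides that belong to different edges of the lattice, the two integrals have the same finite limit. Indeed, such edges are either disjoint or collinear with one common endpoint, and in the latter case we use dominated convergence.

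It remains to consider two sides that belong to the same edge. In $R_\theta$ they run side by side at a distance $\Delta$. This equals $\sqrt2d$ for perpendicular faces and $2d$ for coplanar faces. Up to the same sign and phase factor, the integrals in $R_\theta$ and $N_\theta$ are
\[
\frac1{2\pi}\int_0^\ell\frac{(\ell-s)\,ds}{\sqrt{s^2+\Delta^2}}=\frac1{2\pi}\log\frac1\Delta+c_*+o(1),\qquad
2\int_0^1(1-s)g_t(se_1)\,ds=\frac1{2\pi}\log\frac1t+c_\varrho+o(1),
\]
where $c_*$ is an absolute constant and $c_\varrho$ depends only on $\varrho$. Fix the ratio $t/d$ so that the two expressions agree up to $o(1)$ for $\Delta=\sqrt2d$. For coplanar faces they then differ by $(4\pi)^{-1}\log2+o(1)$. Each face has four coplanar neighbours, and these affect only the diagonal entries. Hence, uniformly in $\theta$,
\[
\|R_\theta+\beta I-N_\theta\|\le\pi^{-1}\log2+o(1).
\]
Since $\pi^{-1}\log2<1/4$, the lemma follows by taking $d$ small.
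\end{proof}

We fix this $d$ and let $r\to0$. Constants below are independent of $r$ and $\theta$. We normalise $\ep_0=\ell/r^2$. Consider one ring $W$ with central curve $\gamma$, and write $\cJ(W)$ for its space of currents. Let $J_0\in\cJ(W)$ be the current of magnitude $(4r^2)^{-1}$ that flows along the squares concentric with and parallel to $\gamma$. Since $|W|=16\ell r^2$, we have $b(J_0)=1$.

\begin{lem}\label{l:tube}
Every $J\in\cJ(W)$ has the form $J=\Phi(J)J_0+\curl\psi$, where $\Phi$ is a linear functional with $\Phi(J_0)=1$, the field $\psi$ is supported in $\overline W$, and $|\Phi(J)|+\|\psi\|_{L^2}\le Cb(J)^{1/2}$.
\end{lem}

\begin{proof}
Place the centre of $\gamma$ at the origin, parametrise $\gamma$ by arc length $s$, and let $e_i$ be normal to its plane. The map $(s,a,z)\mapsto(1+2a/\ell)\gamma(s)+ze_i$ takes $(\RR/4\ell\ZZ)\times(-r,r)^2$ onto $W$. It is bi-Lipschitz on a fixed neighbourhood of this set. We transform currents as $2$-forms and potentials as $1$-forms. This preserves the relations $\dv J=0$ and $J=\curl\psi$, changes $L^2$ norms by bounded factors, and turns $J_0$ into a constant field along the straight tube. It therefore suffices to argue in the straight tube.

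There the flux $\Phi(J)=\iint J_s\,da\,dz$ is independent of $s$, and $|\Phi(J)|\le Cr\|J\|\le Cb(J)^{1/2}$. After subtracting $\Phi(J)J_0$ we may assume that the flux is zero. Let $J_s^*$ and $J_a^*$ be the integrals of $J_s$ and $J_a$ with respect to $z$, and let $\chi(z)$ be the indicator function of $(-r,r)$ divided by $2r$. Put
\[
\psi_s=\int_{-\infty}^z(J_a-\chi J_a^*)\,dz',\qquad\psi_a=-\int_{-\infty}^z(J_s-\chi J_s^*)\,dz',\qquad\psi_z=\chi\int_{-\infty}^aJ_s^*\,da'.
\]
These functions vanish outside the tube, and $\|\psi\|\le Cr\|J\|$. The identity $\curl\psi=J$ follows from $\dv J=0$ and its consequence $\partial_sJ_s^*+\partial_aJ_a^*=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rings}]
Let $L^{\rm f}$ be the form with kernel $(4\pi|y-y'|)^{-1}$ on $\cJ(W)$. By Plancherel's theorem, $L^{\rm f}(\curl\psi)\le\|\psi\|^2$. So Lemma \ref{l:tube} gives
\begin{equation}\label{free}
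L^{\rm f}(J)^{1/2}\le|\Phi(J)|\,L^{\rm f}(J_0)^{1/2}+Cb(J)^{1/2}.
\end{equation}
Also $L^{\rm f}(J_0)\to\infty$ as $r\to0$. Indeed, each side of the ring contributes at least $c\log(1/r)$ by its interaction with itself, adjacent sides do not interact, and opposite sides contribute $O(1)$.

The largest eigenvalue $\kappa$ of $L^{\rm f}/b$ satisfies $\kappa\ge L^{\rm f}(J_0)$ and so tends to infinity. By \eqref{free}, the quotient is bounded on $\Ker\Phi$, so all other eigenvalues are bounded. Let $J_*$ be a normalised eigenvector for $\kappa$ with $\iota:=\Phi(J_*)\ge0$. Then \eqref{free} and Lemma \ref{l:tube} give $1/2\le\iota\le C$ for small $r$. The numbers $\kappa$ and $\iota$ are the same for the three rings, which are congruent.

For smooth fields $F$ near $\overline W$, Lemma \ref{l:tube} and the bound $|W|\le Cr^2$ give
\begin{equation}\label{line}
\Bigl|\int J\cdot F-\Phi(J)\oint_\gamma F\cdot dy\Bigr|\le Cr\|F\|_{C^1}b(J)^{1/2},\qquad\|J\|_{L^1}\le Cb(J)^{1/2}.
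\end{equation}
Now $\cJ=\bigoplus_i\cJ(W_i)$. For $J=J^1+J^2+J^3$, write
\[
L_\theta(J)=\sum_iL^{\rm f}(J^i)+\mathcal R_\theta(J).
\]
By \eqref{kernel}, the kernel of $\mathcal R_\theta$ is bounded in $C^1$ near each $\overline{W_i}\times\overline{W_{i'}}$. Applying \eqref{line} in each variable, we find
\[
\mathcal R_\theta(J)=R_\theta\bigl[(\Phi(J^1),\Phi(J^2),\Phi(J^3))\bigr]+O(r)\,b(J).
\]
Thus the operator of the form $L_\theta$ in $\cJ$ is a uniformly bounded perturbation of an operator that has the triple eigenvalue $\kappa$ and the rest of its spectrum in $[0,C]$. The compression of the perturbation to the eigenspace of $\kappa$ is $\iota^2R_\theta+O(r)$, and the off-diagonal blocks move the eigenvalues by $O(1/\kappa)$. Hence, uniformly in $\theta\in\Theta$,
\[
\frac1{\mu_j(\theta)}=\kappa+\iota^2\bigl(\rho_j(\theta)-\beta\bigr)+O(r+\kappa^{-1}),\qquad j=1,2,3 .
\]
By Lemma \ref{l:fil}, for small $r$ the number $\inf_{\theta\ne0}1/\mu_2(\theta)$ exceeds both $1/\mu_1(0)$ and $\sup_{\theta\ne0}1/\mu_3(\theta)$ by at least $\iota^2/4-o(1)>0$.
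\end{proof}

\end{document}
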